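# A short proof of the existence of infinite dimensional invariant tori for NLS on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernier, Grébert and Robert proved that most Kuksin–Pöschel tori of the nonlinear Schrödinger equation on the circle, without external parameters, are accumulated by non resonant infinite dimensional Kronecker tori. We give a short, self-contained proof of their full theorem. It uses no smoothing effect and no decay estimate on the frequencies. Conservation of mass makes the small divisor bounds independent of the amplitude of each newly opened mode, and the Arzelà–Ascoli theorem selects the modes.

## 1. Introduction

### 1.1. The theorem

Consider
$$i\partial_tu+\partial_x^2u=f(|u|^2)u,\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z,\tag{NLS}$$
where $f$ is real analytic near $0$, $f(0)=0$ and $\kappa:=f'(0)\ne0$. Write $u=\sum u_je^{ijx}$. Fix $\mathfrak s\ge1$ and $\mathfrak a\ge0$. The phase space $\ell^2_\varpi$ has norm $(\sum\varpi_j^2|u_j|^2)^{1/2}$, where $\varpi_j=\langle j\rangle^{\mathfrak s}e^{\mathfrak a|j|}$, and dist is the associated Hausdorff distance. For $\xi\in\mathbb R_+^{S}$, extended by zero to $\mathbb Z$, let $\mathrm T_\xi=\{u:|u_j|^2=\xi_j\ \forall j\}$.

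A *non resonant infinite dimensional Kronecker torus* is the image of a topological embedding $\Psi:\mathbb T^{\mathbb N}\to\ell^2_\varpi$ such that, for some rationally independent $\omega\in\mathbb R^{\mathbb N}$, all the curves $t\mapsto\Psi(\theta+t\omega)$ solve (NLS).

**Theorem.** *Let $S_1\subset\mathbb Z$ be finite and nonempty, and let $\Xi_0\subset(0,1)^{S_1}$ be compact. For $0<\varepsilon\le1$ there are a Borel set $\Xi_\varepsilon\subset\Xi_0$, homeomorphisms $\Psi^\varepsilon_\xi:\mathbb T^{S_1}\to\mathcal T^\varepsilon_\xi\subset\ell^2_\varpi$ for $\xi\in\Xi_\varepsilon$, and an injective map $\omega^{(\varepsilon)}:\Xi_\varepsilon\to\mathbb R^{S_1}$ with the following properties.*

*(i) For all $\theta$, the curve $t\mapsto\Psi^\varepsilon_\xi(\theta+t\omega^{(\varepsilon)}(\xi))$ is a global solution of (NLS).*

*(ii) $\operatorname{dist}(\mathcal T^\varepsilon_\xi,\varepsilon\mathrm T_\xi)\le\varepsilon^{1+1/10}$.*

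*(iii) $\operatorname{Leb}(\Xi_\varepsilon)\to\operatorname{Leb}(\Xi_0)$ as $\varepsilon\to0$.*

*(iv) For $j\in S_1$,*
$$\omega_j^{(\varepsilon)}(\xi)=j^2-\varepsilon^2f'(0)\Big(\xi_j-2\sum_{q\in S_1}\xi_q\Big)+\varepsilon^{5/2}\lambda^{(\varepsilon)}_j(\xi),$$
*where $\lambda_j^{(\varepsilon)}$ is bounded by $1$ and is $1$-Lipschitz for the $\ell^1$ norm.*

*(v) For every $\xi\in\Xi_\varepsilon$ and $\rho>0$, there is a non resonant infinite dimensional Kronecker torus at distance at most $\rho$ from $\mathcal T^\varepsilon_\xi$.*

In particular, (NLS) has non resonant infinite dimensional Kronecker tori.

### 1.2. Previous results

The finite dimensional tori in (i)–(iv) go back to Kuksin and Pöschel [KP]. For equations with external parameters, infinite dimensional tori were constructed by Pöschel [P], who opens one mode at a time, and by Bourgain [B], among others. Berti and Biasco [BB] carried out finitely many steps of such a construction without external parameters.

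The Theorem is due to Bernier, Grébert and Robert [BGR, Theorems 1.2 and 1.6], for entire $f$ with $|f(z)|\le Ce^{C\sqrt{|z|}}$. Bernier and Procesi [BP] later constructed tori on any prescribed infinite set of modes, including $\mathbb Z$, for $f$ analytic near $0$. They remark that the accumulation property also follows from their construction. For other equations, see [WY] and [H].

The central difficulty is to keep the amplitude–frequency map nondegenerate as the dimension grows. Both [BGR] and [BP] do this by proving off-diagonal decay of its Jacobian, up to terms that cancel in the divisors.

- The proof in [BGR] uses Wick ordering, a convergent regularizing normal form, weighted classes that propagate the smoothing, fourth order Melnikov conditions, and a high order Birkhoff normal form before each new mode is opened.
- The proof in [BP] uses smoothing at low regularity, action-Töplitz Hamiltonians and a discrete Hilbert transform.

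### 1.3. What is new

Our contribution is the proof, which uses none of these tools. It rests on two observations.

1. **The newest amplitude is not needed to control the small divisors.** By conservation of mass, every divisor $\ell\cdot\omega$ has $\sum\ell_j=0$. When the mode $N$ is opened, the divisor therefore equals $\sum_{j\ne N}\ell_j(\omega_j-\omega_N)$, and the old amplitudes suffice to move it. The divisor bounds are thus fixed before the new amplitude $r$ is chosen. Opening a mode becomes an ordinary perturbation of size $O(r^2)$.

2. **Compactness replaces decay.** The frequency corrections form a bounded sequence of $C^2$ functions of finitely many parameters, so infinitely many of them are $C^1$-close to each other. We take all later modes among these. Nondegeneracy then passes to the next step using only an entrywise bound on the quartic coefficients.

The whole argument is Proposition 6. The rest is a standard KAM lemma and a passage to the limit, both proved in full. Since the new modes are chosen by compactness, we cannot prescribe them as [BGR] (under a sparsity condition) and [BP] do. The Theorem does not require this.

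Several ingredients are borrowed.

- Opening modes successively comes from [P], and the initial quartic normal form comes from [KP].
- From [BGR] we take the removal of cubic terms within the KAM scheme, the cancellation of a common frequency shift by conservation of mass, the elementary Lemma 3(a), and the final passage to a subtorus.
- Coefficientwise norms like ours appear in [BGR] and [WY].
- The use of momentum conservation [GY] and of smoothly truncated divisors (see for example [EFK]) is standard.

No result of these papers is used as a black box.

## 2. Preliminaries

Put $a=\mathfrak a+1$, and let $X$ be the Banach algebra with norm $\|u\|=\sum e^{a|j|}|u_j|$. Both the identity and $\partial_x^2$ are bounded from $X$ to $\ell^2_\varpi$. On a small ball of $X$, (NLS) reads $i\dot u_j=\partial H_{\rm NLS}/\partial\bar u_j$, where
$$H_{\rm NLS}=\sum_j j^2|u_j|^2+\int_{\mathbb T}F(|u|^2)\frac{dx}{2\pi},\qquad F'=f,\quad F(0)=0 .$$

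For a finitely supported integer vector $\ell$, we write $|\ell|$ for its $\ell^1$ norm and $\ell_S$ for its restriction to $S$. The unit vectors are $\mathsf e_j$. A *box* is a product of nondegenerate compact intervals, and $\mathbb P$ is normalized Lebesgue measure on a box.

### 2.1. Variables and conjugacies

For a finite set $S\subset\mathbb Z$ we use variables $\theta\in\mathbb T^S$, $y\in\mathbb R^S$ and $z=(z_j)_{j\notin S}\in X$, with symplectic form
$$\Omega=\sum d\theta_j\wedge dy_j+i\sum dz_j\wedge d\bar z_j .$$
A *solution* of a Hamiltonian $H$ is a $C^1$ curve $v$ with $\Omega(\dot v,\cdot)=dH(v)$. The Poisson bracket is
$$\{P,Q\}=\sum_{j\in S}(\partial_{\theta_j}P\,\partial_{y_j}Q-\partial_{y_j}P\,\partial_{\theta_j}Q)-i\sum_{j\notin S}(\partial_{z_j}P\,\partial_{\bar z_j}Q-\partial_{\bar z_j}P\,\partial_{z_j}Q).$$

Write $z_j^+=z_j$ and $z_j^-=\bar z_j$. Treating these as independent variables, define for $0<s\le1$ the complex domain
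$$D_s=\{|\operatorname{Im}\theta|_\infty<s,\ \ |y|_\infty<s^2,\ \ \|z^+\|+\|z^-\|<s\}.$$
Its set of real points is $D_s^{\mathbb R}$.

A *conjugacy* from $H'$ to $H$ is an injective $C^1$ local diffeomorphism $U$ such that $U^*\Omega=r^2\Omega$ and $H\circ U=r^2H'+\text{const}$ for some $r>0$. Conjugacies compose. By the chain rule, they send solutions of $H'$ to solutions of $H$. A family of conjugacies $U_\xi(v)$ is always required to be jointly continuous in $(\xi,v)$.

### 2.2. Series

Parameters $\xi$ range over a box $B\subset\mathbb R^S$. On $C^2(B)$ we use the algebra norm $|h|_B=\sum_{|\beta|\le2}\sup_B|\partial^\beta h|/\beta!$. For a sequence of functions, $|\lambda|_B=\sup_j|\lambda_j|_B$.

A monomial is an expression $e^{-ik\cdot\theta}y^mz_\alpha$, where $\alpha=((j_1,\sigma_1),\dots,(j_d,\sigma_d))\in(S^c\times\{\pm\})^d$ and $z_\alpha=\prod z_{j_i}^{\sigma_i}$. Its *degree* is $2|m|+d$, and its *index* is $\ell=k+\sum\sigma_i\mathsf e_{j_i}$.

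A *series* is a real-valued sum $P=\sum P_{k,m,\alpha}(\xi)e^{-ik\cdot\theta}y^mz_\alpha$, with coefficients symmetric in $\alpha$, all of whose monomials conserve mass and momentum:
$$\sum_j\ell_j=0,\qquad\sum_jj\ell_j=0.\tag{1}$$
With $\pi(k)=\sum jk_j$, set
$$\|P\|_s=\sum_{k,m,d}e^{a|\pi(k)|+s|k|}\,s^{2|m|+d}\sup_{\alpha\text{ of length }d}|P_{k,m,\alpha}|_B .$$
This norm is complete, and it dominates $|P|$ on $D_s$.

Let $\Pi P$ be the part of $P$ of degree at most $3$, and let $[P]$ be the part of index $0$. Neither projection increases the norm.

Put $Y_j=y_j$ for $j\in S$ and $Y_j=|z_j|^2$ for $j\notin S$, and write $\omega\cdot Y=\sum_{j\in\mathbb Z}\omega_jY_j$. Then
$$[P]=\text{const}+\nu\cdot Y+\tfrac12\sum_{j,q}M_{jq}Y_jY_q+(\text{degree}\ge6),$$
with $M$ symmetric. We denote these coefficients by $\nu(P)$ and $M(P)$. They satisfy
$$|\nu(P)|_B\le2s^{-2}\|\Pi P\|_s,\qquad |M_{jq}(P)|_B\le24s^{-4}\|P\|_s.\tag{2}$$

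If $\omega_j=O(\langle j\rangle^2)$, then $\omega\cdot Y$ is a smooth function on $D_s$, and $\{\omega\cdot Y,\cdot\}$ multiplies a monomial of index $\ell$ by $i\,\ell\cdot\omega$.

**Lemma 1 (brackets and flows).** *Fix $S$ and $s_*>0$. There is $C$ such that the following hold whenever $s_*\le s<s+\delta\le1$.*

*(a) $\|\{P,Q\}\|_s\le C\delta^{-2}\|P\|_{s+\delta}\|Q\|_{s+\delta}$.*

*(b) Suppose $b:=C\delta^{-2}\|\chi\|_{s+\delta}\le\frac12$. Then the time-one flow $\varphi:D_s\to D_{s+\delta}$ of $\chi$ is real analytic, symplectic and continuous in $\xi$, and $\|\varphi-\mathrm{id}\|_{C^1}\le b$. With $\operatorname{ad}V=\{V,\chi\}$,*
$$\operatorname{Rem}_\chi V:=\sum_{p\ge2}\frac{\operatorname{ad}^{p-1}V}{p!}\qquad\text{satisfies}\qquad\|\operatorname{Rem}_\chi V\|_s\le b\|V\|_{s+\delta}.$$
*If $H=\omega\cdot Y+P$, and both $P$ and $V=\{H,\chi\}$ have finite $\|\cdot\|_{s+\delta}$ norm, then*
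$$H\circ\varphi=H+V+\operatorname{Rem}_\chi V.\tag{3}$$

*Proof.* Let $\|\cdot\|'_s$ be the norm with the additional factor $|k|+2|m|+d$ in each term. Then $\|P\|'_s\le\delta^{-1}\|P\|_{s+\delta}$.

By (1), in a nonzero coefficient $P_{k,m,\alpha}$ any one entry of $\alpha$ is determined by $k$ and the other entries. So when we bracket a block $(k,m,d)$ with a block $(k',m',d')$, the sum over $j\notin S$ contributes at most one term to each coefficient, with a factor $dd'$. The sum over $j\in S$ contributes factors adding up to at most $|k||m'|+|m||k'|$. Indices add, the degree drops by $2$, and symmetrizing does not increase a supremum. Hence
$$\|\{P,Q\}\|_s\le s^{-2}\|P\|'_s\|Q\|'_s ,$$
which gives (a). Applying this inequality $p$ times, with steps of width $\delta/4p$, gives
$$\|\operatorname{ad}^pV\|_{s+\delta/4}\le\big(8p\,s^{-2}\delta^{-2}\|\chi\|_{s+\delta}\big)^p\|V\|_{s+\delta}\le p!\,b^p\|V\|_{s+\delta}.\tag{4}$$
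This proves the bound on $\operatorname{Rem}_\chi V$.

Again by (1), $e^{a|j_1|}\le e^{a|\pi(k)|}\prod_{i\ge2}e^{a|j_i|}$. So the vector field of $\chi$ is analytic on $D_{s+\delta/2}$, has its $z^\pm$ components in $X$, and is bounded by $s^{-2}\|\chi\|'_{s+\delta/2}$. By Cauchy's estimate, its differential on $D_{s+\delta/4}$ is $O(\delta^{-2}\|\chi\|_{s+\delta})$. If $C$ is large, trajectories starting in $D_s$ therefore stay in $D_{s+\delta/4}$ up to time one, and Gronwall's lemma gives the bound on $\varphi$. Finally, (3) is Taylor's formula in time along the flow, whose remainder tends to zero by (4). ∎

Now let $S\subset S'$ be finite, and let $B'$ be the product of $B$ with a box in $(0,\infty)^{S'\setminus S}$. The *opening map* $O_r$ expresses the variables for $S$ in terms of those for $S'$, by the substitution
$$y_j\mapsto r^2y_j\ \ (j\in S),\qquad z_j\mapsto r\sqrt{\xi_j+y_j}\,e^{-i\theta_j}\ \ (j\in S'\setminus S),\qquad z_j\mapsto rz_j\ \ (j\notin S').$$
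The old angles are unchanged. This substitution preserves the index of every monomial, and $O_r^*\Omega=r^2\Omega$. If $P$ is homogeneous of degree $g$, then $P\circ O_r=r^gP\circ O_1$.

**Lemma 2 (opening).** *Let $s'\le s$ satisfy $s'^2<\xi_j$ on $B'$ for all $j\in S'\setminus S$. For small $r$, the map $O_r:D^{\mathbb R}_{s'}\to D^{\mathbb R}_s$ is a conjugacy from $r^{-2}H\circ O_r$ to $H$. If $\|P\|_s<\infty$ and all terms of $P$ have degree at least $g$, then $\|P\circ O_r\|_{s'}=O(r^g)$ as $r\to0$.*

*Proof.* The first claim is clear. The formula defining $\|\cdot\|_{s'}$ makes sense without (1) or reality, and it is submultiplicative. By the binomial series, the finitely many functions $\sqrt{\xi_j+y_j}\,e^{\mp i\theta_j}$ have finite norm. Let $C_0$ be the sum of these norms. Under the substitution, the weight $s^{2|m|+d}$ of a block is replaced by at most $(r(s'+C_0))^{2|m|+d}$. This proves the estimate. ∎

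### 2.3. Arithmetic

Let $\mathcal A_S$ be the set of $\ell\ne0$ that satisfy (1) and $|\ell_{S^c}|\le3$. It contains every nonzero index of a term of degree at most $3$. Put $E(\ell)=\sum j^2\ell_j$.

**Lemma 3.** *(a) If $\ell\in\mathcal A_{\{N\}}$, then $|\ell|\le6$ and $E(\ell)\neq0$.*

*(b) Given $S$ and $A$, at most $C\langle k\rangle^6$ vectors $\ell\in\mathcal A_S$ satisfy $\ell_S=k$ and $|E(\ell)|\le A|\ell|$.*

*Proof.* Write $\ell_{S^c}=\sum_{i\le d}\sigma_i\mathsf e_{j_i}$ without cancellation, with $d\le3$. Up to order and an overall sign, the signs are all equal, or $(+,-)$, or $(+,+,-)$.

(a) Here $S=\{N\}$. Conservation of mass gives $d\ge1$ and $|\ell|\le6$. The integers $x_i=j_i-N$ are nonzero. By (1), $\sum\sigma_ix_i=0$ and $E(\ell)=\sum\sigma_ix_i^2$. Equal signs give $E(\ell)\ne0$. The signs $(+,-)$ would force the cancellation $j_1=j_2$. The signs $(+,+,-)$ give $E(\ell)=-2x_1x_2\ne0$.

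(b) The integers $p_1=\sum\sigma_ij_i$ and $p_2=\sum\sigma_ij_i^2$ are $O(\langle k\rangle)$. For equal signs, $j_i^2\le|p_2|$. For $(+,-)$, we have $p_1=j_1-j_2\neq0$ and $p_2=p_1(j_1+j_2)$. For $(+,+,-)$,
$$p_1^2-p_2=2(j_1-j_3)(j_2-j_3)=2(p_1-j_2)(p_1-j_1),$$
and both factors are nonzero integers. In every case all the $j_i$ are $O(\langle k\rangle^2)$. ∎

## 3. A KAM lemma

We consider real frequencies $\omega_j(\xi)=\Lambda j^2+\lambda_j(\xi)$, $j\in\mathbb Z$, where $\Lambda\ge1$ is a constant. Call $\omega$ *$c$-nondegenerate for $S$* if every $\ell\in\mathcal A_S$ satisfies one of the following:

- $|\ell\cdot\omega|\ge c|\ell|$ on all of $B$;
- for some $q\in S$, $|\partial_{\xi_q}(\ell\cdot\omega)|\ge c|\ell|$ on all of $B$.

**Proposition 4.** *Fix $S\neq\emptyset$, $B$, $s$ and $A,c,\gamma>0$. There is $C$, independent of $\Lambda$, with the following property. Suppose that $\omega$ is $c$-nondegenerate for $S$ and that*
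$$|\lambda|_B\le A,\qquad\|P\|_s\le A,\qquad\|\Pi P\|_s\le1/C .$$
*Then there are frequencies $\omega^+$ and a series $R^+$ with $\Pi R^+=0$, both defined on all of $B$, such that*
$$|\omega^+-\omega-\nu(P)|_B+\|R^+-(1-\Pi)P\|_{s/2}\le C\|\Pi P\|_s\|P\|_s.\tag{5}$$
*Moreover, for $\xi$ in a compact set $G\subset B$ with $\mathbb P(G)\ge1-\gamma$, there are conjugacies $\Phi_\xi:D^{\mathbb R}_{s/4}\to D^{\mathbb R}_s$ from $\omega^+\cdot Y+R^+$ to $\omega\cdot Y+P$, with $|\Phi_\xi-\mathrm{id}|\le C\|\Pi P\|_s$.*

*Proof.* We use Kolmogorov's iteration. Put $s_n=s(1+2^{-n})/2$, $\omega^0=\omega$ and $P_0=P$. At step $n$, write $J_n=\Pi P_n$ and $R_n=P_n-J_n$, and measure $P_n,J_n,R_n$ in $\|\cdot\|_{s_n}$. We assume inductively that
$$|\omega^n-\omega|_B\le\min(1,c/2),\qquad\|P_n\|\le2\|P\|_s.\tag{6}$$
In particular, $\omega^n$ is $c/2$-nondegenerate.

*Small divisors.* Let $\tau=|S|+7$ and $0<\gamma_0\le\min(1,c/2)$. Put $\gamma_{n,\ell}=\gamma_02^{-n}\langle\ell_S\rangle^{-\tau}$ and
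$$G_n=\{\xi\in B:\ |\ell\cdot\omega^n(\xi)|\ge\gamma_{n,\ell}\text{ for all }\ell\in\mathcal A_S\}.$$
By nondegeneracy and Fubini's theorem, each $\ell$ excludes a set of measure $O(\gamma_{n,\ell})$. It excludes nothing unless $|E(\ell)|\le(A+2)|\ell|$. By Lemma 3(b),
$$\mathbb P(B\setminus G_n)\le C\gamma_02^{-n}\sum_{k\in\mathbb Z^S}\langle k\rangle^{6-\tau}.$$
Fix $\gamma_0$ so that this is at most $\gamma2^{-n-1}$. We will take $G=\bigcap G_n$.

Choose a smooth odd function $g$ on $\mathbb R$ with $g(x)=1/x$ for $|x|\ge1$. On series of degree at most $3$, let $L$ multiply each monomial of index $\ell$ by
$$i\,\gamma_{n,\ell}^{-1}\,g(\ell\cdot\omega^n/\gamma_{n,\ell}).$$
This operator is defined for all $\xi\in B$ and preserves degree and reality. For $\xi\in G_n$,
$$\{\omega^n\cdot Y,LK\}=[K]-K.$$
The multiplier has $|\cdot|_B$ norm at most $C8^n\langle\ell_S\rangle^{3\tau+2}$, uniformly in $\Lambda$. Hence
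$$\|LK\|_\sigma\le C8^n\delta^{-3\tau-2}\|K\|_{\sigma+\delta}.\tag{7}$$

*One step.* Put
$$K=J_n+\Pi\{R_n,LJ_n\},\qquad\chi=LK.$$
Bracketing with $R_n$ raises the degree by at least $2$. Thus $\Pi\{R_n,L(K-J_n)\}=0$, and so $K=J_n+\Pi\{R_n,\chi\}$. For all $\xi\in B$, define
$$V=[K]-K+\{P_n,\chi\},\qquad\omega^{n+1}=\omega^n+\nu(K),$$
$$P_{n+1}=R_n+(1-\Pi)\{R_n,\chi\}+\{J_n,\chi\}+\operatorname{Rem}_\chi V.$$
For $\xi\in G_n$ we have $V=\{\omega^n\cdot Y+P_n,\chi\}$. By (3), the time-one flow $\varphi_n$ of $\chi$ then satisfies
$$(\omega^n\cdot Y+P_n)\circ\varphi_n=\omega^{n+1}\cdot Y+P_{n+1}+\text{const}.\tag{8}$$

The step uses five successive operations: $L$, a bracket, $L$, a bracket, and $\operatorname{Rem}_\chi$. Allow each a loss of width $(s_n-s_{n+1})/5$. By Lemma 1 and (7), up to factors $C^{n+1}$:

- $\chi$ and $V$ are bounded by $\|J_n\|$;
- $K-J_n$ and $\{R_n,\chi\}$ are bounded by $\|J_n\|\|P_n\|$;
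- $\{J_n,\chi\}$ and $\operatorname{Rem}_\chi V$ are bounded by $\|J_n\|^2$.

Hence there is $C_1\ge1$ such that, if $b_n:=C_1^{n+2}\|J_n\|\le\frac12$, then $\varphi_n$ maps $D_{s_{n+1}}$ into $D_{s_n}$ and
$$\|J_{n+1}\|\le C_1^{n+1}\|J_n\|^2,\qquad\|\varphi_n-\mathrm{id}\|_{C^1}\le b_n,$$
$$|\omega^{n+1}-\omega^n-\nu(J_n)|_B+\|P_{n+1}-R_n\|_{s_{n+1}}\le b_n\|P_n\|.\tag{9}$$

*Convergence.* These bounds give $b_{n+1}\le b_n^2$, $\|P_{n+1}\|\le(1+b_n)\|P_n\|$ and $|\omega^{n+1}-\omega^n|_B\le Cb_n$. So if $b_0$ is small, (6) holds for all $n$, and
$$\sum_{n\ge0}b_n\le2b_0,\qquad\sum_{n\ge1}\|J_n\|\le2b_0^2\le C\|\Pi P\|_s\|P\|_s .$$
Summing (9) and using (2), we obtain limits $\omega^n\to\omega^+$ and $P_n\to R^+$ that satisfy (5) and $\Pi R^+=0$.

The maps $\varphi_0\circ\dots\circ\varphi_n$ have differentials bounded by $\prod(1+b_i)\le2$. They therefore converge on $D_{s/2}$, uniformly also in $\xi$, to an analytic map $\Phi$ with $|\Phi-\mathrm{id}|\le4b_0$. By Cauchy's estimate, the convergence is $C^1$ on $D_{s/4}$, and there $\|d\Phi-I\|\le\frac12$. Thus $\Phi$ is an injective symplectic local diffeomorphism on $D^{\mathbb R}_{s/4}$. For $\xi\in G$, passing to the limit in (8) completes the proof. ∎

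## 4. The induction

Fix $\varepsilon\le1$ and put $\Lambda=\varepsilon^{-2}$. If $v(t)$ is a solution of $\Lambda H_{\rm NLS}$, then $v(\varepsilon^2t)$ solves (NLS).

**Definition.** A *stage* consists of:

- a finite set $S$, a box $B\subset\mathbb R^S$, a compact set $G\subset B$ and a width $s>0$;
- a Hamiltonian $H=\omega\cdot Y+R$, defined for all $\xi\in B$, with $\omega_j=\Lambda j^2+\lambda_j$, $\|R\|_s<\infty$ and $\Pi R=0$;
- conjugacies $U_\xi:D_s^{\mathbb R}\to X$ from $H$ to $\Lambda H_{\rm NLS}$, for $\xi\in G$.

These data must satisfy three conditions.

**(S1)** $|\lambda|_B<\Lambda/12$.

**(S2)** For some constant $\mu\ne0$, the matrix $M=M(R)$ satisfies
$$\sup_{j,q\in\mathbb Z,\ \xi\in B}\big|\mu^{-1}M_{jq}(\xi)-(2-\mathbf 1_{j=q})\big|<\tfrac1{16}.$$

**(S3)** There are $c>0$ and an infinite set $\mathcal N\subset\mathbb Z\setminus S$ with the following property. For every $n\in\mathcal N$ and every integer vector $\ell$ with $\ell_S\ne0$ and $|\ell_{S^c}|\le3$, there is $q\in S$ such that
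$$\Big|\partial_{\xi_q}\sum_j\ell_j(\lambda_j-\lambda_n)\Big|\ge c|\ell|\quad\text{on }B.$$

Condition (S3) does not assume (1). The set $\mathcal N$ is the supply of modes that may still be opened.

The *tori* of a stage are the embeddings $\Psi_\xi(\theta)=U_\xi(\theta,0,0)$, for $\xi\in G$. Since $dR$ vanishes at $y=z=0$,
$$t\mapsto\Psi_\xi(\theta+\varepsilon^2t\,\omega_S(\xi))\quad\text{solves (NLS).}\tag{10}$$

Choose a box $B_1=[\beta,1]^{S_1}$ containing $\Xi_0$, with $0<\beta<1$, and set
$$\lambda_j^*(\xi)=\kappa\Big(2\sum_{q\in S_1}\xi_q-\xi_j\Big),\qquad\text{where }\xi_j=0\text{ for }j\notin S_1.$$

**Proposition 5 (the first stage).** *Let $\gamma>0$. For all sufficiently small $\varepsilon$, there is a stage with $S=S_1$, $B=B_1$ and $\mathbb P(G)\ge1-\gamma$, such that*
$$|\lambda-\lambda^*|_{B_1}\le\varepsilon,\qquad\Big\|\Psi_\xi(\theta)-\varepsilon\sum_{j\in S_1}\sqrt{\xi_j}\,e^{i(jx-\theta_j)}\Big\|\le\varepsilon^2.\tag{11}$$

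*Proof.* All widths and constants in this proof are independent of $\varepsilon$.

The symmetric coefficients of $\int|u|^{2p}dx/2\pi$ are bounded by $1$. So the nonlinear part of $H_{\rm NLS}$ is a series for $S=\emptyset$, with finite norm for small $s$. It equals $P_4=\frac\kappa2\int|u|^4dx/2\pi$ plus terms of degree at least $6$. Open the modes of $S_1$ with $r=\varepsilon$. By Lemma 2, $O_\varepsilon$ is a conjugacy to $\Lambda H_{\rm NLS}$ from
$$\sum_j\Lambda j^2Y_j+Q+O(\varepsilon^2),\qquad Q=P_4\circ O_1 .$$

A nonzero index $\ell$ of $Q$ has $|\ell|\le4$, so it belongs to $\mathcal A_{\{N\}}$ for any $N$ in its support. Hence $|E(\ell)|\ge1$ by Lemma 3(a). Define $\chi$ by multiplying each monomial of $Q-[Q]$ by $i/(\Lambda E(\ell))$. Then $\chi=O(\varepsilon^2)$. By (3), its time-one flow $\varphi$ transforms the Hamiltonian into
$$\sum_j\Lambda j^2Y_j+[Q]+O(\varepsilon^2).$$
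Since $[P_4]=\frac\kappa2\sum_{j,q}(2-\mathbf 1_{j=q})|u_j|^2|u_q|^2$, this equals, up to a constant,
$$\sum_j(\Lambda j^2+\lambda_j^*)Y_j+P,\qquad P=\frac\kappa2\sum_{j,q}(2-\mathbf 1_{j=q})Y_jY_q+O(\varepsilon^2).$$

For $n\notin S_1$ we have $\sum_j\ell_j(\lambda^*_j-\lambda^*_n)=-\kappa\,\ell_{S_1}\cdot\xi$. So $\lambda^*$ satisfies (S3) with $\mathcal N=\mathbb Z\setminus S_1$ and $c=|\kappa|/(|S_1|+3)$. By (1), every $\ell\in\mathcal A_{S_1}$ has $\sum\ell_j=0$ and $\ell_{S_1}\ne0$. Hence the frequencies $\Lambda j^2+\lambda_j^*$ are $c$-nondegenerate for $S_1$.

Apply Proposition 4, with $\Pi P=O(\varepsilon^2)$, and put $U_\xi=O_\varepsilon\circ\varphi\circ\Phi_\xi$. By (2) and (5),
$$\lambda=\lambda^*+O(\varepsilon^2),\qquad M_{jq}=\kappa(2-\mathbf 1_{j=q})+O(\varepsilon^2).$$
Also $\varphi\circ\Phi_\xi=\mathrm{id}+O(\varepsilon^2)$. For small $\varepsilon$, this gives (S1), (S2), (S3) with $c/2$, and (11). ∎

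**Proposition 6 (adding a mode).** *Given a stage and $\eta>0$, there are $N\notin S$ and a stage with $S^+=S\cup\{N\}$, $B^+=B\times[1,2]$ and $G^+\subset G\times[1,2]$, such that*
$$\mathbb P\big((G\times[1,2])\setminus G^+\big)\le\eta,\qquad|\lambda^+-\lambda|_{B^+}\le\eta,$$
$$\|\Psi^+_{\xi,\xi_N}(\theta,\theta_N)-\Psi_\xi(\theta)\|\le\eta\quad\text{on }G^+\times\mathbb T^{S^+}.$$

*Proof.* **Step 1: choice of the mode.** The functions $\lambda_n$, $n\in\mathcal N$, are bounded in $C^2(B)$. By the Arzelà–Ascoli theorem, there is an infinite set $\mathcal N'\subset\mathcal N$ such that
$$|\partial_{\xi_q}(\lambda_n-\lambda_{n'})|\le c\quad\text{on }B,\qquad\text{for all }n,n'\in\mathcal N',\ q\in S.\tag{12}$$
Pick any $N\in\mathcal N'$ and put $\mathcal N^+=\mathcal N'\setminus\{N\}$. For an integer vector $\ell$, write $\ell'=\ell-\ell_N\mathsf e_N$.

**Step 2: the old frequencies are already nondegenerate for $S^+$.** Regard $\omega$ as a function on $B^+$ that does not depend on $\xi_N$. Let $\ell\in\mathcal A_{S^+}$.

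If $\ell_S=0$, then $\ell\in\mathcal A_{\{N\}}$. Lemma 3(a) and (S1) give
$$|\ell\cdot\omega|\ge\Lambda-6|\lambda|_B\ge\tfrac12\ge|\ell|/12.$$

If $\ell_S\neq0$, conservation of mass gives
$$\ell\cdot\lambda=\sum_j\ell'_j(\lambda_j-\lambda_N),\qquad|\ell'|\ge|\ell|/2 .$$
By (S3), applied to $\ell'$ and $n=N$, there is $q\in S$ with $|\partial_{\xi_q}(\ell\cdot\omega)|\ge c|\ell|/2$.

So $\omega$ is $\min(c/2,1/12)$-nondegenerate for $S^+$.

**Step 3: opening.** Open the mode $N$ with a small amplitude $r$ and with $\xi_N\in[1,2]$. From now on, all widths and constants are independent of $r$. Let $R_4$ be the part of $R$ of degree $4$, and let $Q=R_4\circ O_1$. By Lemma 2, $O_r$ is a conjugacy to $H$ from
$$\omega\cdot Y+P,\qquad P=r^{-2}R\circ O_r=r^2Q+O(r^3).$$
Since opening preserves indices,
$$[Q]=\tfrac12\sum_{j,q}M_{jq}\,(Y_j+\xi_N\mathbf 1_{j=N})(Y_q+\xi_N\mathbf 1_{q=N}).$$

By Step 2, Proposition 4 applies with $\gamma=\eta$ for all small $r$, with a constant independent of $r$. The right side of (5) is $O(r^4)$. We obtain $H^+=\omega^+\cdot Y+R^+$ with
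$$\lambda_j^+=\lambda_j+r^2\xi_NM_{jN}+O(r^3),\qquad M_{jq}(R^+)=r^2M_{jq}+O(r^3).\tag{13}$$
By (2), both estimates hold in $C^2(B^+)$, uniformly in $j$ and $q$.

Let $G^+$ be the intersection of $G\times[1,2]$ with the compact set given by Proposition 4, and put $U^+=U\circ O_r\circ\Phi$. We have
$$O_r\circ\Phi(\theta,\theta_N,0,0)=(\theta,0,0)+O(r).$$
Since $U$ is jointly continuous and $G\times\mathbb T^S$ is compact, $\Psi^+-\Psi\to0$ uniformly as $r\to0$. So for small $r$ the three required estimates hold. By (13), so do (S1) and (S2), with $\mu^+=r^2\mu$.

**Step 4: condition (S3).** Let $n\in\mathcal N^+$, and let $\ell$ satisfy $\ell_{S^+}\ne0$ and $|\ell_{(S^+)^c}|\le3$. Put $h=\sum_j\ell_j(\lambda_j^+-\lambda_n^+)$.

*Case $|\ell_N|\ge|\ell|/4$.* We differentiate in the new parameter. Since $n\ne N$, (S2) gives $|\mu^{-1}(M_{jN}-M_{nN})+\mathbf 1_{j=N}|\le\frac18$ for all $j$. By (13), for small $r$,
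$$|\partial_{\xi_N}h|\ge r^2|\mu|\big(|\ell_N|-\tfrac18|\ell|\big)-O(r^3)|\ell|\ge\tfrac1{16}r^2|\mu|\,|\ell|.$$

*Case $|\ell_N|<|\ell|/4$.* We differentiate in an old parameter. Here $\ell_S\ne0$, since otherwise $\ell_N\neq0$ and $|\ell|\le|\ell_N|+3\le4|\ell_N|$. By (13),
$$h=\sum_j\ell_j'(\lambda_j-\lambda_n)+\ell_N(\lambda_N-\lambda_n)+O(r^2)|\ell|\quad\text{in }C^2(B^+).$$
Take the index $q\in S$ given by (S3) for $\ell'$ and $n$. By (12), for small $r$,
$$|\partial_{\xi_q}h|\ge c|\ell'|-c|\ell_N|-O(r^2)|\ell|\ge\tfrac c4|\ell|.$$

In both cases the smallness required of $r$ is independent of $\ell$ and $n$. So (S3) holds with $\mathcal N^+$ and $c^+=\min(c/4,r^2|\mu|/16)$. ∎

## 5. Proof of the Theorem

### 5.1. The finite dimensional tori

The linear map $\xi\mapsto\lambda^*_{S_1}(\xi)$ is invertible, since its eigenvalues lie in $\{-\kappa,\ \kappa(2|S_1|-1)\}$. So for small $\varepsilon_0>0$:

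$(*)$ Every map $B_1\to\mathbb R^{S_1}$ whose components are within $2\varepsilon_0$ of those of $\lambda^*_{S_1}$ in $C^1$ is injective and has invertible differential.

After decreasing $\varepsilon_0$, Proposition 5 provides a first stage for every $\varepsilon\le\varepsilon_0$. By letting $\gamma=\gamma(\varepsilon)$ tend to zero slowly enough, we arrange that its good set $G_1$ satisfies $\mathbb P(G_1)\to1$ as $\varepsilon\to0$. For $\varepsilon>\varepsilon_0$ we take $\Xi_\varepsilon=\emptyset$.

Fix $\varepsilon\le\varepsilon_0$. For $\xi\in G_1$, let $\Psi_\xi^\varepsilon$ be the torus of the first stage, and put
$$\omega^{(\varepsilon)}=\varepsilon^2\omega_{S_1},\qquad\lambda_j^{(\varepsilon)}=\varepsilon^{-1/2}(\lambda_j-\lambda^*_j).$$
Then (10), (11) and $(*)$ give (i), (ii), (iv) and the injectivity of $\omega^{(\varepsilon)}$ on $G_1$. It remains to prove (v) on a Borel subset of full measure in $G_1$.

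### 5.2. Passage to the limit

Fix $0<\rho\le\varepsilon$. Apply Proposition 6 repeatedly, with error $\eta_p$ in passing from stage $p$ to stage $p+1$. Denote the data of stage $p$ by $S_p,G_p,\omega^p,\Psi^p$, and its constant in (S3) by $c_p$. Put
$$m_p=\inf\Big\{\|\Psi^p_\xi(\theta)-\Psi^p_\xi(\theta')\|:\ \xi\in G_p,\ \max_{j\in S_p}|\theta_j-\theta'_j|_{\mathbb T}\ge1/p\Big\}.$$
This is positive, by compactness and injectivity. Once stage $p$ has been built, we choose
$$\eta_p=2^{-p}\min_{i\le p}\min(\rho,\ c_i/4,\ m_i/4).$$
Then for every $p$,
$$\sum_{i\ge p}\eta_i\le\min(\rho,\ c_p/4,\ m_p/4).\tag{14}$$

Let $S_\infty=\bigcup S_p$, and give $B_\infty=B_1\times[1,2]^{S_\infty\setminus S_1}$ the product probability measure. Regard the objects of stage $p$ as functions of $\zeta\in B_\infty$ and $\theta\in\mathbb T^{S_\infty}$. The compact set
$$G_\infty=\{\zeta\in B_\infty:\ \zeta_{S_p}\in G_p\text{ for all }p\}$$
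has probability at least $\mathbb P(G_1)-\rho$.

The frequencies $\omega^p_j$ and their first partial derivatives converge on $B_\infty$, uniformly in $\zeta$ and $j$. Call the limit $\omega^\infty$. For $\zeta\in G_\infty$, the maps $\Psi^p_\zeta$ converge uniformly to a continuous map $\Psi^\infty_\zeta:\mathbb T^{S_\infty}\to X$, and
$$\|\Psi_\zeta^\infty(\theta)-\Psi^\varepsilon_\xi(\theta_{S_1})\|\le\rho,\qquad\text{where }\xi=\zeta_{S_1}.\tag{15}$$
All these tori have size $O(\varepsilon)$. For $\varepsilon_0$ small, they lie in a ball of $X$ on which the nonlinearity is Lipschitz.

*The limit is an embedding.* If $\theta\ne\theta'$, then for large $p$ they differ by at least $1/p$ in some coordinate of $S_p$. By (14),
$$\|\Psi_\zeta^\infty(\theta)-\Psi_\zeta^\infty(\theta')\|\ge m_p/2>0.$$
So $\Psi^\infty_\zeta$ is a continuous injection of a compact space into $\ell^2_\varpi$.

*The limit is invariant.* The solutions $\Psi_\zeta^p(\theta+\varepsilon^2t\omega^p)$ converge in $X$, locally uniformly in $t$, to $\Psi_\zeta^\infty(\theta+\varepsilon^2t\omega^\infty)$. We may therefore pass to the limit, in $\ell^2_\varpi$, in the identity
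$$u(t)=u(0)+i\int_0^t\big(\partial_x^2u-f(|u|^2)u\big)\,dt'.$$
Hence $t\mapsto\Psi_\zeta^\infty(\theta+\varepsilon^2t\omega^\infty)$ solves (NLS).

### 5.3. Non resonance

Let $k\ne0$ be an integer vector with finite support in $S_\infty$. We claim that $k\cdot\omega^\infty\ne0$ almost everywhere on $B_\infty$ in each of the following two cases.

* **The sum $\sum k_j$ is zero.** Choose $p$ such that $k$ is supported in $S_p$. By (S3) and (14), some partial derivative of $k\cdot\omega^\infty$ has modulus at least $\frac34c_p|k|$ everywhere. The claim follows from Fubini's theorem.
* **The vector $k$ is supported in $S_1$.** Freeze the parameters outside $S_1$. By (11), (14) and $(*)$, the function $k\cdot\omega^\infty$ is $C^1$ on $B_1$ and has no critical point. The claim again follows from Fubini's theorem.

Remove these countably many closed null sets from $G_\infty$. We obtain a Borel set $G'_\infty$ of the same measure.

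Fix $\zeta\in G'_\infty$, and let $\mathcal K$ be the group of finitely supported integer relations among the numbers $\omega_j^\infty(\zeta)$, $j\in S_\infty$. By the first case, $k\mapsto\sum k_j$ embeds $\mathcal K$ in $\mathbb Z$. If $\mathcal K=0$, put $\Gamma=\mathbb T^{S_\infty}$.

Otherwise $\mathcal K=\mathbb Zk^0$ for a primitive vector $k^0$, and we put
$$\Gamma=\{\theta\in\mathbb T^{S_\infty}:\ k^0\cdot\theta=0\}.$$
This set is invariant under $\theta\mapsto\theta+t\omega^\infty$. Complete $k^0$ to a basis of some $\mathbb Z^{S_p}$, and add the remaining unit vectors, to get a basis $k^0,k^1,k^2,\dots$. Then $\theta\mapsto(k^i\cdot\theta)_{i\ge1}$ is a homeomorphism from $\Gamma$ to $\mathbb T^{\mathbb N}$. It turns the flow into the linear flow with frequencies $(k^i\cdot\omega^\infty)_{i\ge1}$, which are rationally independent.

In both situations, $\Psi^\infty_\zeta(\Gamma)$ is a non resonant infinite dimensional Kronecker torus. Moreover $\Gamma$ projects onto $\mathbb T^{S_1}$. Indeed, by the second case $k^0$ has a nonzero entry outside $S_1$, and we can solve $k^0\cdot\theta=0$ for that angle. So (15) gives
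$$\operatorname{dist}\big(\Psi^\infty_\zeta(\Gamma),\mathcal T_\xi^\varepsilon\big)\le C_\varpi\rho,\qquad\xi=\zeta_{S_1},\tag{16}$$
where $C_\varpi$ is the norm of the inclusion $X\subset\ell^2_\varpi$.

### 5.4. Conclusion

Let $Z_\rho$ be the set of $\xi\in G_1$ over which the fibre of $G'_\infty$ has positive measure. By Fubini's theorem, $Z_\rho$ is Borel and $\mathbb P(G_1\setminus Z_\rho)\le\rho$. For each $\xi\in Z_\rho$ there is a torus satisfying (16). Define
$$\Xi_\varepsilon=\Xi_0\cap\bigcap_{n\ge1}\ \bigcup_{m\ge n}Z_{\varepsilon2^{-m}}.$$
This Borel set has full measure in $\Xi_0\cap G_1$, which proves (iii). Each of its points belongs to $Z_\rho$ for arbitrarily small $\rho$, which proves (v). ∎
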